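\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb E}
\newcommand\Prob{\mathbb P}
\newcommand\NN{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\I{\mathbf 1}
\newcommand\dup{\mathrm d}
\newcommand\eup{\mathrm e}
\newcommand\Var{\operatorname{Var}}
\newcommand\TV{\operatorname{TV}}

\title{Subordination determines the rate of convergence\\ of a Markov process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rate of convergence to equilibrium for a Markov process yields a rate for every subordinate process. We show that this passage can be inverted. For every strongly mixing Markov process, algebraic, logarithmic and sub-exponential rates can be read off from a subordinate process; neither reversibility nor irreducibility is needed. As a consequence, the algebraic rate of convergence of a general Markov process is characterized by an inequality of Nash type. This extends theorems of Liggett and of R\"ockner and Wang beyond symmetric and normal semigroups. The main tool is an inequality, with absolute constants, which bounds a Markov semigroup by its time averages. We close with some examples.
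\end{abstract}

\section{Introduction and main results}\label{sec1}

Sub-geometric rates of convergence to equilibrium are usually derived from drift conditions, see e.g.\ \cite{DFG09}, or from functional inequalities. For symmetric Markov processes the second approach is complete: by results of Liggett \cite{Lig91} and R\"ockner and Wang \cite{RW01}, an algebraic rate is equivalent to a Nash or weak Poincar\'e inequality for the Dirichlet form. Without symmetry these inequalities are still sufficient, but they are far from necessary. The Dirichlet form of a kinetic diffusion, for instance, vanishes on all functions of the position. In this paper we recover the rate of a general Markov process from its subordinate processes in the sense of Bochner, and we characterize it by a functional inequality.

Let $X=\{X_t:t\geq0\}$ be a Markov process with right-continuous paths in a Polish space $E$, transition function $P^t(x,\dup y)$ and invariant probability measure $\pi$. We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\pi)$, and we also use $\pi$ for the operator $g\mapsto\pi(g):=\int g\,\dup\pi$. Throughout, the exponents $1\leq p\leq 2\leq q\leq\infty$ are fixed, $L$ is the generator of $P^t$ in $L^p$, and
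$$
    r(t):=\|P^t-\pi\|_{q\to p}=\sup_{\|g\|_q\leq1}\|P^tg-\pi(g)\|_p .
$$
The function $r$ is non-increasing and bounded by $2$. For $(p,q)=(2,\infty)$ it is the rate studied in \cite{RW01}, for $(p,q)=(2,2)$ it detects a spectral gap, and for $(p,q)=(1,\infty)$ it is comparable with Rosenblatt's mixing coefficient.

The process is \emph{strongly mixing} if $\|P^t-\pi\|_{\infty\to1}\to0$ as $t\to\infty$. This qualitative property is necessary for $r(t)\to0$. It holds if $P^t(x,\cdot)\to\pi$ in total variation, but also for many processes with singular transition probabilities, such as infinite-dimensional Ornstein--Uhlenbeck processes with a spectral gap. We set
\begin{equation}\label{s0}
    a(t):=\|P^t-\pi\|_{\infty\to p},\qquad s_0:=\inf\left\{t\geq0: a(t)\leq\tfrac1{30}\right\}.
\end{equation}
Since $\|h\|_p^p\leq\|h\|_1\|h\|_\infty^{p-1}$, strong mixing implies $s_0<\infty$.

Let $S$ be a non-trivial subordinator without killing, independent of $X$. Its Bernstein function $\phi$ is given by $\EE\,\eup^{-uS_t}=\eup^{-t\phi(u)}$; see \cite{SSV12} for the general theory. The subordinate process $X^\phi_t:=X_{S_t}$ has the transition function $P^t_\phi=\int P^s\,\Prob(S_t\in\dup s)$. By the triangle inequality,
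\begin{equation}\label{triangle}
    r_\phi(t):=\|P^t_\phi-\pi\|_{q\to p}\leq\EE\,r(S_t).
\end{equation}
Deng, Schilling and Song \cite{DSS17} combined this argument with moment estimates for $S_t$. They worked with pointwise bounds in the norm $\|\mu\|_f:=\sup_{|g|\leq f}|\mu(g)|$, where $f\geq1$. For $\phi(u)=u^\alpha$ their theorem turns rates for $X$ into rates for $X^\phi$ as follows:
\begin{equation}\label{three}
\begin{gathered}
    \eup^{-\theta t^\delta}\;\leadsto\;\exp\Big[-c\,t^{\frac{\delta}{\delta+\alpha(1-\delta)}}\Big],
    \qquad
    (1+t)^{-\beta}\;\leadsto\;(1+t)^{-\beta/\alpha},\\
    [1+\log(1+t)]^{-\gamma}\;\leadsto\;[1+\log(1+t)]^{-\gamma},
\end{gathered}
\end{equation}
where $0<\delta\leq1$ and $\theta,\beta,\gamma>0$. See \cite{Den20,LS20} for further results in this direction, and \cite{SW12,GM15} for functional inequalities under subordination.

Our question is whether such implications can be reversed. Averaging over time cancels oscillations, and \eqref{triangle} ignores this effect. For general contraction semigroups the answer is therefore negative, see Section~\ref{sec41}. It turns out that for strongly mixing Markov processes nothing is lost.

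A \emph{rate} is a non-increasing function $\rho:[0,\infty)\to(0,\infty)$. It is \emph{doubling} if $\rho(t)\leq D\rho(2t)$ for some $D$ and all $t\geq0$. Algebraic and logarithmic rates are doubling. The symbols $O(\cdot)$ and $\asymp$ refer to large times, unless stated otherwise. As in \cite{DSS17}, we will use the condition
\begin{equation}\label{scal}
    \liminf_{u\downarrow0}\frac{\phi(2u)}{\phi(u)}>1 .
\end{equation}

\begin{thm}\label{main}
Let $X$ be strongly mixing and assume \eqref{scal}.
\begin{enumerate}
\item[\upshape a)]
    For every doubling rate $\rho$,
    $$
        r(t)=O(\rho(t))
        \quad\text{if, and only if,}\quad
        r_\phi(t)=O\Big(\rho\big(1/\phi^{-1}(\tfrac1t)\big)\Big).
    $$
    If $r$ itself is a doubling rate, then $r_\phi(t)\asymp r\big(1/\phi^{-1}(\tfrac1t)\big)$.

\item[\upshape b)]
    Let $\psi$ be continuous, increasing, concave and unbounded on $[0,\infty)$, with $\psi(0)=0$ and $\limsup_{s\to\infty}\psi(2s)/\psi(s)<2$. Set $t(s):=\psi(s)/\phi\big(\psi(s)/s\big)$. Then $r(s)=O(\eup^{-c\psi(s)})$ for some $c>0$ if, and only if, $r_\phi(t(s))=O(\eup^{-c\psi(s)})$ for some $c>0$.

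\item[\upshape c)]
    If $p=q=2$, then $r$ decays exponentially if, and only if, $r_\phi$ does.
\end{enumerate}
Condition \eqref{scal} is not needed for the `if' part of {\upshape a)}, nor for {\upshape c)}.
\end{thm}

The point of Theorem~\ref{main} lies in the `if' parts; the other directions are consequences of \eqref{triangle} in the spirit of \cite{DSS17}. The choice $\psi(s)=s^\delta$, $\delta<1$, in b) gives the first pair of rates in \eqref{three}.

We now come to functional inequalities. For $\alpha\in(0,1)$ let $\nu_\alpha(\dup s):=\frac{\alpha}{\Gamma(1-\alpha)}s^{-1-\alpha}\,\dup s$ be the L\'evy measure of the $\alpha$-stable subordinator. The Dirichlet form of the corresponding subordinate process is, on the diagonal,
$$
    \mathscr E_\alpha(g):=\frac12\int_0^\infty\EE_\pi\big[(g(X_s)-g(X_0))^2\big]\,\nu_\alpha(\dup s)\in[0,\infty].
$$

\begin{thm}\label{crit}
Let $X$ be strongly mixing.
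\begin{enumerate}
\item[\upshape a)]
    For every doubling rate $\rho$ the following are equivalent:
    \begin{enumerate}
    \item[\upshape i)] $r(t)=O(\rho(t))$.
    \item[\upshape ii)] For some $C>0$, the function $\gamma=C\rho$ satisfies
    \begin{equation}\label{ineq}
        \|g-\pi(g)\|_p\leq s\|Lg\|_p+\gamma(s)\|g\|_q,\quad s>0,\; g\in D(L)\cap L^q.
    \end{equation}
    \end{enumerate}
    If $p=2$ and $\alpha\in(0,1)$, then they are also equivalent to:
    \begin{enumerate}
    \item[\upshape iii)] For some $C>0$, the function $\gamma=C\rho$ satisfies
    \begin{equation}\label{wpi}
        \Var_\pi(g)\leq s^\alpha\mathscr E_\alpha(g)+\gamma(s)^2\|g\|_q^2,\quad s>0,\; g\in L^q.
    \end{equation}
    \end{enumerate}

\item[\upshape b)]
    If \eqref{ineq} holds with an arbitrary function $\gamma\geq0$, then
    $$
        r(t)\leq54\inf_{s>s_0}\big(\eup^{-t/(40s)}+\gamma(s)\big),\quad t\geq0.
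    $$

\item[\upshape c)]
    Let $p=q=2$, let $t_{\mathrm{rel}}:=\inf\{t:r(t)\leq\frac12\}$, and let $s_1\in[0,\infty]$ be the best constant in the inequality $\|g-\pi(g)\|_2\leq s_1\|Lg\|_2$, $g\in D(L)$. Then
    $$
        \tfrac15\max\{s_0,s_1\}\leq t_{\mathrm{rel}}\leq160\max\{s_0,s_1\}.
    $$
\end{enumerate}
\end{thm}

Optimizing over $s$ in \eqref{ineq}, we obtain the following form of Liggett's theorem. \emph{An arbitrary Markov process satisfies $r(t)=O(t^{-\beta})$, $\beta>0$, if, and only if, it is strongly mixing and}
$$
    \|g-\pi(g)\|_p\leq C\,\|Lg\|_p^{\frac{\beta}{1+\beta}}\,\|g\|_q^{\frac1{1+\beta}},\quad g\in D(L)\cap L^q .
$$
Condition iii) gives a second criterion. It is a weak Poincar\'e inequality for a \emph{symmetric} form of jump type, whether or not $X$ is symmetric.

Our last result concerns the pointwise setting of \cite{DSS17}. It says that the triangle inequality is sharp for every ergodic process and every subordinator. Recall that a distribution on $[0,\infty)$ with a positive tail function $\rho$ is \emph{subexponential} if the tail of its two-fold convolution is asymptotic to $2\rho$. Apart from the exponential one, all rates in \eqref{three} are such tails.

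\begin{thm}\label{point}
Let $\phi$ be arbitrary and $\pi(f)<\infty$. Assume that $\|P^t(x,\cdot)-\pi\|_{\TV}\to0$ for all $x\in E$, and that
\begin{equation}\label{pw}
    \|P^t_\phi(x,\cdot)-\pi\|_f\leq C(x)\rho(t),\quad x\in E,\;t\geq0 .
\end{equation}
\begin{enumerate}
\item[\upshape a)]
    If $\rho$ is the tail of a subexponential distribution, then
    $$
        \EE\,\|P^{S_n}(x,\cdot)-\pi\|_f\leq C'(x)\rho(n),\quad x\in E,\;n\in\NN .
    $$
\item[\upshape b)]
    If $\rho(t)=\eup^{-\theta t}$, the same holds with a smaller exponent $\theta'>0$, and $X$ is exponentially ergodic in total variation.
\item[\upshape c)]
    Let $f=1$ and $\phi(u)\asymp u^\alpha$ as $u\downarrow0$. If $\rho$ is one of the rates for $X^\phi$ in \eqref{three}, then $\|P^t(x,\cdot)-\pi\|_{\TV}$ is bounded by $C'(x)$ times the corresponding rate for $X$, with some $\theta>0$ in the first case.
\end{enumerate}
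\end{thm}

\begin{rem}
a) The passage from a rate to a weak Poincar\'e inequality in \cite{RW01} is for normal semigroups. The bound in Theorem~\ref{crit}\,b) has the form of the bound in \cite{RW01}, with the Dirichlet form replaced by $\|Lg\|_p$. For degenerate diffusions, sufficient conditions were given in \cite{GW19,BSWW24}. Lower bounds under additional drift conditions can be found in \cite{BM24}.

b) For Harris chains, mixing rates have long been related to return times, see \cite{NT83,Bol82} and \cite[Chapter~9]{Rio17}. Our proof of Theorem~\ref{point} follows this tradition. In Theorems~\ref{main} and~\ref{crit} no regeneration is available, and a different method is required.

c) The constant $1/s_1$ is the gap introduced by Chatterjee \cite{Cha23}, who showed that it governs the convergence of empirical averages. The Gearhart--Pr\"uss theorem, cf.\ \cite{Wei21}, controls $t_{\mathrm{rel}}$ by the resolvent on the whole imaginary axis. In Theorem~\ref{crit} only the frequency zero appears. A different criterion for the exponential decay of positive semigroups is due to Hino \cite{Hin00}.

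d) We do not identify the best constant $c$ in Theorem~\ref{main}\,b), and we do not know whether that statement extends to $\psi(s)=s$ when $p<q$.
\end{rem}

In Section~\ref{sec2} we compare a Markov semigroup with its time averages. The three theorems are proved in Section~\ref{sec3}, and Section~\ref{sec4} is devoted to examples. A renewal inequality needed for Theorem~\ref{point} is deferred to the appendix.

\section{Comparison with time averages}\label{sec2}

The following inequality is the source of Theorems~\ref{main} and~\ref{crit}. It holds for every Markov process with an invariant probability measure. Recall the definition \eqref{s0} of $a$.

\begin{thm}\label{key}
Let $\mu$ be a probability measure on $[0,\infty)$ and $M:=\int P^\sigma\,\mu(\dup\sigma)$. Assume that $\varepsilon,\gamma\geq0$ satisfy
\begin{equation}\label{avg}
    \|Mh-\pi(h)\|_p\leq\varepsilon\|h\|_p+\gamma\|h\|_q,\quad h\in L^q .
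\end{equation}
For $\lambda,m>0$ set $\hat\mu:=\int\eup^{-\lambda\sigma}\,\mu(\dup\sigma)$ and $\Lambda:=\eup^{\lambda m}/\hat\mu$. If $\Lambda\big(a(m)+\varepsilon\big)\leq\frac14$, then
\begin{equation}\label{keyineq}
    r(R+T)\leq13\,\Lambda\big(\eup^{-\lambda T}r(R)+\gamma\big)\quad\text{for all $R,T\geq0$}.
\end{equation}
\end{thm}

\begin{rem}
The proof regards a piece of an orbit $s\mapsto P^sg$ as a single function with values in a Hilbert space. The orbit may oscillate, but by positivity its pointwise norm $u$ is almost sub-invariant. Hence $u$ is controlled by $Mu$, and \eqref{avg} shows that $u$ is bounded by a multiple of its mean, up to a small error. On bounded functions, however, $P^m-\pi$ is small, and by Grothendieck's inequality this remains true for Hilbert-valued functions. Pointwise integral norms of orbits were used by Weis \cite{Weis98} and Vogt \cite{Vog22} to determine the growth bound of positive semigroups. Their theorems do not apply to $P^t-\pi$, which is not positive.
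\end{rem}

We need two lemmas. Let $H$ be a separable real Hilbert space. For $F:E\to H$ we write $|F|$ for the pointwise norm and $\|F\|_p$ for the $L^p$-norm of $|F|$. Operators act on $F$ coordinatewise. By Jensen's inequality, $|P^\sigma F|\leq P^\sigma|F|$.

\begin{lem}\label{krivine}
For every $\sigma\geq0$ and every measurable $F:E\to H$ with $|F|\in L^q$,
$$
    \|(P^\sigma-\pi)F\|_p\leq2r(\sigma)\|F\|_q
    \quad\text{and}\quad
    \|(P^\sigma-\pi)F\|_p\leq2a(\sigma)\|F\|_\infty .
$$
\end{lem}

\begin{proof}
Krivine's form of Grothendieck's inequality \cite[Theorem~1.f.14]{LT79} states that every bounded operator $A$ between real Banach lattices satisfies
$$
    \Big\|\Big(\sum_{i=1}^N|Ag_i|^2\Big)^{1/2}\Big\|\leq K_G\|A\|\,\Big\|\Big(\sum_{i=1}^N|g_i|^2\Big)^{1/2}\Big\| ,
$$
where $K_G<2$ is Grothendieck's constant. Apply this to $A=P^\sigma-\pi$ and to the coordinates of $F$ in an orthonormal basis, and let $N\to\infty$.
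\end{proof}

The second lemma extracts rates from inequalities of the form \eqref{keyineq}.

\begin{lem}\label{iterate}
Assume that $s_0<\infty$ and that, for some $A,K>0$ and some function $\gamma\geq0$,
$$
    r(R+T)\leq A\big(\eup^{-T/(Ks)}r(R)+\gamma(s)\big),\quad R,T\geq0,\;s>s_0 .
$$
If $\gamma=O(\rho)$ for a doubling rate $\rho$, then $r=O(\rho)$. If $r$ is a doubling rate, then $r=O(\gamma)$.
\end{lem}

\begin{proof}
Let $D$ be the doubling constant of $\rho$, respectively of $r$. Choose $k\in\NN$ with $AD\,\eup^{-2^k/K}\leq\frac12$. Taking $R=T=2^ks$, we get
\begin{equation}\label{step}
    r(2^{k+1}s)\leq\frac1{2D}\,r(2^ks)+A\gamma(s),\quad s>s_0 .
\end{equation}
In the first case, this shows for some $C$ and all large $t$ that
$$
    \frac{r(t)}{\rho(t)}\leq\frac12\,\frac{r(t/2)}{\rho(t/2)}+C .
$$
As $r/\rho$ is locally bounded, it is bounded. In the second case, the first term on the right of \eqref{step} is at most $\frac12r(2^{k+1}s)$. Thus $r(s)\leq D^{k+1}r(2^{k+1}s)\leq2AD^{k+1}\gamma(s)$.
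\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
If $\lambda T<1$, then \eqref{keyineq} follows from $r(R+T)\leq r(R)$ and $\Lambda\geq1$. Let $\lambda T\geq1$. Fix $g$ with $\|g\|_q\leq1$ and set
$$
    g_s:=P^{R+s}g-\pi(g),\quad s\geq0 .
$$
Let $H:=L^2([0,\infty),2\lambda\,\dup s)$. For $\sigma\geq0$ define $G_\sigma:E\to H$ by
$$
    G_\sigma(x)(s):=\eup^{\lambda s}g_s(x)\I_{[0,\sigma]}(s),
$$
and put $G:=G_T$ and $u:=|G|$. Note that $\pi G=0$. The proof has four steps.

\medskip\noindent\emph{Step 1: Norm estimates.}
We have $G_\sigma=(P^R-\pi)F_\sigma$, where $F_\sigma(x)(s):=\eup^{\lambda s}P^sg(x)\I_{[0,\sigma]}(s)$. Since $q\geq2$, Minkowski's inequality in $L^{q/2}$ gives
$$
    \|F_\sigma\|_q^2\leq\int_0^\sigma2\lambda\eup^{2\lambda s}\|P^sg\|_q^2\,\dup s\leq\eup^{2\lambda\sigma}.
$$
By Lemma~\ref{krivine} and Jensen's inequality, respectively,
\begin{equation}\label{upper}
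    \|G_\sigma\|_p\leq2\eup^{\lambda\sigma}r(R)
    \quad\text{and}\quad
    \|u\|_q\leq2\eup^{\lambda T}.
\end{equation}
Since $p\leq2$, Minkowski's inequality for non-negative functions in $L^{p/2}$ is reversed. As $s\mapsto\|g_s\|_p$ is non-increasing and $\lambda T\geq1$, we obtain
\begin{equation}\label{lower}
    \|u\|_p\geq\Big(\int_0^T2\lambda\eup^{2\lambda s}\|g_s\|_p^2\,\dup s\Big)^{1/2}
    \geq\big(\eup^{2\lambda T}-1\big)^{1/2}\|g_T\|_p
    \geq\tfrac{12}{13}\,\eup^{\lambda T}\|g_T\|_p .
\end{equation}

\medskip\noindent\emph{Step 2: The function $u$ is almost sub-invariant.}
From $P^\sigma g_s=g_{s+\sigma}$ we see that, almost everywhere,
$$
    \eup^{2\lambda\sigma}|P^\sigma G|^2=\int_\sigma^{T+\sigma}2\lambda\eup^{2\lambda s}g_s^2\,\dup s .
$$
Therefore $u^2\leq|G_\sigma|^2+\eup^{2\lambda\sigma}|P^\sigma G|^2$, and so
\begin{equation}\label{subinv}
    \eup^{-\lambda\sigma}u\leq\eup^{-\lambda\sigma}|G_\sigma|+|P^\sigma G|,\quad\sigma\geq0 .
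\end{equation}

\medskip\noindent\emph{Step 3: The function $u$ is almost bounded.}
Use $|P^\sigma G|\leq P^\sigma u$ in \eqref{subinv} and integrate with respect to $\mu$. This yields
$$
    \hat\mu\,u\leq\pi(u)+z,\qquad
    z:=\int\eup^{-\lambda\sigma}|G_\sigma|\,\mu(\dup\sigma)+|Mu-\pi(u)| .
$$
By \eqref{avg} and \eqref{upper},
\begin{equation}\label{zbound}
    \|z\|_p\leq2r(R)+\varepsilon\|u\|_p+2\gamma\eup^{\lambda T}.
\end{equation}
Let $b:=\pi(u)/\hat\mu$. Write $G=G'+G''$, where $G':=G$ on $\{u\leq b\}$ and $G':=bG/u$ on $\{u>b\}$. Then
$$
    |G'|\leq b\leq\|u\|_p/\hat\mu,\qquad|G''|=(u-b)^+\leq z/\hat\mu .
$$

\medskip\noindent\emph{Step 4: Conclusion.}
Apply Lemma~\ref{krivine} to $G'$ and Jensen's inequality to $G''$. Since $\pi G=0$,
$$
    \|P^mG\|_p\leq\|(P^m-\pi)G'\|_p+\|(P^m-\pi)G''\|_p
    \leq\frac{2}{\hat\mu}\big(a(m)\|u\|_p+\|z\|_p\big).
$$
Now use \eqref{subinv} with $\sigma=m$, together with \eqref{upper}, \eqref{zbound} and $\hat\mu\leq1$:
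$$
    \|u\|_p\leq\eup^{\lambda m}\big(2r(R)+\|P^mG\|_p\big)
    \leq\Lambda\Big(6r(R)+2\big(a(m)+\varepsilon\big)\|u\|_p+4\gamma\eup^{\lambda T}\Big).
$$
By assumption, the middle term contributes at most $\frac12\|u\|_p$, which is finite. Hence
$$
    \|u\|_p\leq12\Lambda\big(r(R)+\gamma\eup^{\lambda T}\big).
$$
Combining this with \eqref{lower} and taking the supremum over $g$, we arrive at \eqref{keyineq}.
\end{proof}

\section{Proofs of the main results}\label{sec3}

\subsection{Proof of Theorem~\ref{main}}

Let $s>s_0$ and $t:=1/\phi(1/s)$. We apply Theorem~\ref{key} to the law $\mu$ of $S_t$, with $\varepsilon=0$, $\gamma=r_\phi(t)$, $\lambda=1/s$ and $m=s$. Here $\Lambda=\eup^2$ and $\Lambda a(m)\leq\eup^2/30<\frac14$. Thus, for every Bernstein function,
\begin{equation}\label{basic}
    r(R+T)\leq100\left(\eup^{-T/s}r(R)+r_\phi\Big(\frac1{\phi(1/s)}\Big)\right),\quad R,T\geq0,\;s>s_0 .
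\end{equation}
In particular, $r_\phi(t)\to0$ implies $r(t)\to0$.

Since $\phi$ is continuous and strictly increasing, \eqref{scal} gives $\inf_{0<u\leq1}\phi(2u)/\phi(u)>1$. By iteration there are $C_0,\kappa>0$ such that
\begin{equation}\label{scal2}
    \phi(bu)\leq C_0b^\kappa\phi(u),\quad b,u\in(0,1].
\end{equation}

\medskip\noindent a)
The `if' part, and the lower bound for $r_\phi$ when $r$ is doubling, follow from \eqref{basic} and Lemma~\ref{iterate}. In view of \eqref{triangle}, it remains to show that $\EE\,\rho(S_t)=O(\rho(s))$ for $t=1/\phi(1/s)$ and every doubling rate $\rho$. Let $s\geq1$ and $J:=\lfloor\log_2s\rfloor$. For $0\leq j\leq J$, Markov's inequality and \eqref{scal2} give
$$
    \Prob(S_t\leq2^{-j}s)\leq\eup^{1-t\phi(2^j/s)}\leq\exp\big[1-2^{j\kappa}/C_0\big].
$$
Moreover, $\rho(2^{-j}s)\leq D^j\rho(s)$ and $\rho(0)\leq C\rho(2)\leq CD^J\rho(s)$ for some $C\geq1$. Splitting the range of $S_t$ at the points $2^{-j}s$, we find
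$$
    \EE\,\rho(S_t)\leq\rho(s)\Big(1+C\sum_{j=0}^\infty D^{j+1}\exp\big[1-2^{j\kappa}/C_0\big]\Big).
$$

\medskip\noindent b)
Assume that $r=O(\eup^{-c\psi})$, where we may take $c\leq1$. Set $\lambda:=\psi(s)/s$. By concavity, $\psi(\sigma)\geq\min\{\lambda\sigma,\psi(s)\}$ and $\phi(c\lambda)\geq c\phi(\lambda)$. Hence
$$
    \EE\,\eup^{-c\psi(S_{t(s)})}\leq\eup^{-c\psi(s)}+\eup^{-t(s)\phi(c\lambda)}\leq2\eup^{-c\psi(s)},
$$
and \eqref{triangle} proves the `only if' part.

For the converse we may assume, after decreasing $c$, that $c\leq1$ and that
\begin{equation}\label{hyp}
    r_\phi(t(s))\leq\eup^{-c\psi(s)}\quad\text{and}\quad\psi(s)\leq s
\end{equation}
for all large $s$. The second bound comes from $\limsup\psi(2s)/\psi(s)<2$. For the same reason there is an $\eta\in(0,\frac1{16}]$ such that
\begin{equation}\label{eta}
    \psi(\eta s)\geq16\eta\,\psi(s)
\end{equation}
for all large $s$. Choose $A\geq2$ so that $\eup^{-8\eta A}\leq\frac14$ and \eqref{hyp} holds whenever $\psi(s)\geq4A/c$. We know from \eqref{basic} that $r(t)\to0$. Hence we can choose $s_*$ so large that \eqref{eta} holds for $s\geq s_*$, that $r(\eta s_*)\leq\eup^{-A}$, and that $b:=A/\psi(s_*)$ satisfies
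$$
    4b\leq c,\qquad C_0(4b)^\kappa\leq c\eta .
$$
We claim that
\begin{equation}\label{claim}
    r(s)\leq\eup^{-b\psi(s)}\quad\text{for all $s\geq\eta s_*$}.
\end{equation}
This is clear on $[\eta s_*,s_*]$. By induction, it is enough to prove it at a point $s>s_*$ assuming that it holds at $\eta s$.

Put $B:=b\psi(s)\geq A$, and define $s'\leq s$ by $c\psi(s')=4B$. We apply Theorem~\ref{key} to the law of $S_{t(s')}$, with
$$
    \lambda=4B/s,\quad m=\eta s,\quad R=0,\quad T=s,\quad\varepsilon=0,\quad\gamma=\eup^{-4B}.
$$
This value of $\gamma$ is admissible by \eqref{hyp}. By concavity, $\lambda\leq4b\,\psi(s')/s'$, and so \eqref{scal2} gives
$$
    t(s')\phi(\lambda)\leq C_0(4b)^\kappa\psi(s')\leq4\eta B .
$$
As $\lambda m=4\eta B$, we have $\Lambda\leq\eup^{8\eta B}$. The induction hypothesis and \eqref{eta} yield $a(m)\leq r(\eta s)\leq\eup^{-16\eta B}$, whence $\Lambda a(m)\leq\eup^{-8\eta A}\leq\frac14$. Therefore
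$$
    r(s)\leq13\,\eup^{8\eta B}\big(2\eup^{-4B}+\eup^{-4B}\big)\leq39\,\eup^{-7B/2}\leq\eup^{-B},
$$
since $B\geq2$. This proves \eqref{claim}.

\medskip\noindent c)
For $p=q=2$ the functions $r$ and $r_\phi$ are sub-multiplicative, so each of them decays exponentially as soon as it tends to zero. The assertion follows from \eqref{triangle} and \eqref{basic}. \qed

\subsection{Proof of Theorem~\ref{crit}}

We begin with the quantitative statements.

\medskip\noindent b)
Let $s>s_0$ and $\lambda:=1/(40s)$, and let $\mu$ be the exponential distribution with parameter $\lambda$. Then $M=\lambda(\lambda-L)^{-1}$ and $\hat\mu=\frac12$. For $h\in L^q$ we have $Mh\in D(L)\cap L^q$ and $LMh=\lambda(Mh-h)$. Inserting $g=Mh$ into \eqref{ineq}, we obtain \eqref{avg} with $\varepsilon=2\lambda s=\frac1{20}$ and $\gamma=\gamma(s)$. For $m=s$ we have $\Lambda=2\eup^{1/40}<2.06$, so that $\Lambda(a(m)+\varepsilon)<\frac14$. By Theorem~\ref{key},
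\begin{equation}\label{resolv}
    r(R+T)\leq27\big(\eup^{-T/(40s)}r(R)+\gamma(s)\big),\quad R,T\geq0,\;s>s_0 .
\end{equation}
Take $R=0$ and use $r(0)\leq2$.

\medskip\noindent c)
For $s>\max\{s_0,s_1\}$ we can use \eqref{resolv} with $\gamma(s)=0$ and $r(0)\leq1$. It gives $r(160s)\leq27\eup^{-4}<\frac12$, which is the upper bound. If $r(t)\leq\frac12$, then $a(5t)\leq r(5t)\leq\frac1{32}$, and so $s_0\leq5t$. Moreover,
$$
    \|g-\pi(g)\|_2\leq\|g-P^tg\|_2+\tfrac12\|g-\pi(g)\|_2\leq t\|Lg\|_2+\tfrac12\|g-\pi(g)\|_2 ,
$$
and so $s_1\leq2t$.

\medskip\noindent a)
i) $\Leftrightarrow$ ii): Since $\|g-P^sg\|_p\leq s\|Lg\|_p$, the inequality \eqref{ineq} always holds with $\gamma=r$. The converse follows from \eqref{resolv} and Lemma~\ref{iterate}.

\medskip\noindent
i) $\Rightarrow$ iii): For $\sigma\geq s'>0$ we have
$$
    \tfrac12\,\EE_\pi\big[(g(X_\sigma)-g(X_0))^2\big]
    =\Var_\pi(g)-\big\langle P^\sigma g-\pi(g),\,g-\pi(g)\big\rangle
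    \geq\tfrac12\Var_\pi(g)-\tfrac12r(s')^2\|g\|_q^2 .
$$
Integration over $[s',\infty)$ with respect to $\nu_\alpha$ gives
$$
    \Var_\pi(g)\leq2\Gamma(1-\alpha)(s')^\alpha\mathscr E_\alpha(g)+r(s')^2\|g\|_q^2 .
$$
Since $\rho$ is doubling, \eqref{wpi} follows by rescaling $s'$.

\medskip\noindent
iii) $\Rightarrow$ i): Let $\phi(u)=u^\alpha$. By Phillips' theorem \cite[Chapter~13]{SSV12}, the generator of $P^t_\phi$ is given on $D(L)$ by $g\mapsto\int(P^\sigma g-g)\,\nu_\alpha(\dup\sigma)$. We argue as in \cite{RW01}. For $h\in D(L)\cap L^q$, the function $V(t):=\Var_\pi(P^t_\phi h)$ satisfies
$$
    V'(t)=-2\mathscr E_\alpha(P^t_\phi h)\leq-2s^{-\alpha}\big(V(t)-\gamma(s)^2\|h\|_q^2\big).
$$
By Gronwall's lemma,
$$
    \|P^t_\phi h-\pi(h)\|_2\leq\eup^{-t/s^\alpha}\|h\|_2+\gamma(s)\|h\|_q .
$$
This extends to all $h\in L^q$, since $k(k-L)^{-1}h\to h$ in $L^2$ as $k\to\infty$ and $\|k(k-L)^{-1}h\|_q\leq\|h\|_q$.

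Let $s>s_0$ and $K:=8^{1/\alpha}$. We apply Theorem~\ref{key} to the law of $S_t$ with $t=4s^\alpha$, $\lambda=1/(Ks)$ and $m=s$. Then $\varepsilon=\eup^{-4}$ and $\Lambda\leq\eup^{5/8}$, so that $\Lambda(a(m)+\varepsilon)<\frac14$. Hence
$$
    r(R+T)\leq25\big(\eup^{-T/(Ks)}r(R)+\gamma(s)\big),
$$
and Lemma~\ref{iterate} finishes the proof. \qed

\subsection{Proof of Theorem~\ref{point}}

We prove a) and the first assertion of b) together. In case b), the rate $\rho$ has to be replaced by a slower exponential whenever Lemma~\ref{renewal} is used; the new exponent never depends on the initial law.

Set $Q:=P^1_\phi$, $Y_n:=X_{S_n}$ and
$$
    D(x,t):=\EE\,\|P^{S_t}(x,\cdot)-\pi\|_f .
$$
Put $\rho(n):=1$ for negative integers $n$, and let $Z$ be an independent $\NN_0$-valued random variable with $\Prob(Z>n)=\rho(n)$, $n\in\Z$. Since $S_m\to\infty$ almost surely, there are $K\geq1$ and $m\in\NN$ such that the set
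$$
    G:=\Big\{x:\ \|Q^n(x,\cdot)-\pi\|_f\leq K\rho(n)\ \text{for all $n\in\NN_0$},\ \
    \EE\,\|P^{S_m}(x,\cdot)-\pi\|_{\TV}\leq\tfrac14\Big\}
$$
has positive measure. Let $\tau:=\inf\{n\geq0:Y_n\in G\}$.

\medskip\noindent\emph{Step 1: The tail of $\tau$.}
Let $\eta$ be an initial law with $\|\eta Q^n-\pi\|_f\leq K_\eta\rho(n)$ for all $n\in\NN_0$. For $|g|\leq f$, decomposition at the first entrance into $G$ gives
$$
    \EE_\eta[g(Y_n)-\pi(g);\,\tau>n]
    =\eta Q^ng-\pi(g)-\sum_{k=0}^n\EE_\eta\big[Q^{n-k}g(Y_k)-\pi(g);\,\tau=k\big].
$$
With $h(n):=\Prob_\eta(\tau>n)$, $n\in\Z$, we have $\sum_{k=0}^n\Prob_\eta(\tau=k)\rho(n-k)=\EE\,h(n-Z)-h(n)$. Consequently,
\begin{equation}\label{entrance}
    \big|\EE_\eta[g(Y_n)-\pi(g);\,\tau>n]\big|\leq K_\eta\rho(n)+K\big(\EE\,h(n-Z)-h(n)\big).
\end{equation}
For $g=\I_G$ the left-hand side equals $\pi(G)h(n)$. Thus
$$
    h(n)\leq(1+K_\eta)\rho(n)+\frac{K}{K+\pi(G)}\,\EE\,h(n-Z),\quad n\in\Z .
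$$
Lemma~\ref{renewal} bounds $h(n)$ and $\EE\,h(n-Z)$ by a multiple of $(1+K_\eta)\rho(n)$. Using \eqref{entrance} once more, with $g=f$, we obtain
\begin{equation}\label{tail}
    \Prob_\eta(\tau>n)\leq F(\eta,n):=\EE_\eta[f(Y_n)+\pi(f);\,\tau>n]\leq c(1+K_\eta)\rho(n),
\end{equation}
where $c$ does not depend on $\eta$.

\medskip\noindent\emph{Step 2: A renewal inequality for $D$.}
For $n\in\Z$ let $\bar D(n):=\sup\{D(x,k):x\in G,\ k\in\NN_0,\ k\geq n\}$. This function is non-increasing, and it is bounded because $D(x,k)\leq Q^kf(x)+\pi(f)$. Condition on $S$ and decompose $P^{S_n}(y,\cdot)-\pi$ according to the value of $\tau$. As $S_n-S_k$ is independent of $Y_0,\dots,Y_k$, this leads to
\begin{equation}\label{first}
    D(y,n)\leq F(\delta_y,n)+\EE_y\bar D(n-\tau),\quad y\in E,\;n\in\NN_0 .
\end{equation}
For $x\in G$ define the measure $\kappa_x:=\EE\,|P^{S_m}(x,\cdot)-\pi|$. Its mass is at most $\frac14$, and $\kappa_x\leq Q^m(x,\cdot)+\pi$. The identity
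$$
    P^{\sigma+s}(x,\cdot)-\pi=\int\big(P^\sigma(x,\dup y)-\pi(\dup y)\big)\big(P^s(y,\cdot)-\pi\big)
$$
shows that $D(x,k)\leq\int D(y,k-m)\,\kappa_x(\dup y)$ for $k\geq m$.

Now \eqref{tail} applies to $\eta=Q^m(x,\cdot)$ and to $\eta=\pi$ with $K_\eta\leq K$, and $\rho(n-m)=O(\rho(n))$. Hence, uniformly in $x\in G$,
$$
    \int F(\delta_y,n-m)\,\kappa_x(\dup y)\leq c'\rho(n),\qquad
    \int\Prob_y(m+\tau>n)\,\kappa_x(\dup y)\leq\min\{\tfrac14,c'\rho(n)\},
$$
the first bound for $n\geq m$ and the second for all $n$. Let $Z'$ be an $\NN_0$-valued random variable with $\Prob(Z'>n)=\min\{1,4c'\rho(n)\}$, $n\geq0$. From \eqref{first} and the monotonicity of $\bar D$ and $\rho$ we get
$$
    \bar D(n)\leq c''\rho(n)+\tfrac14\,\EE\,\bar D(n-Z'),\quad n\in\Z;
$$
for $n<m$ this is trivial if $c''$ is large. By Lemma~\ref{renewal}, $\bar D=O(\rho)$. For arbitrary $x$, we apply \eqref{tail} to $\eta=\delta_x$. Then \eqref{first} and the last assertion of Lemma~\ref{renewal} give $D(x,n)\leq C'(x)\rho(n)$.

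\medskip\noindent\emph{Step 3: Rates for $X$.}
The bound of Step 2 holds in particular for $f=1$. In this case $d(x,s):=\|P^s(x,\cdot)-\pi\|_{\TV}$ and $D(x,t)$ are non-increasing in time, so the bound extends to real $t$. Since $\Prob(S_t\leq s)\geq\eup^{-t\phi(\lambda)}-\eup^{-\lambda s}$, we have
\begin{equation}\label{undo}
    \big(\eup^{-t\phi(\lambda)}-\eup^{-\lambda s}\big)\,d(x,s)\leq D(x,t),\quad s,t,\lambda>0 .
\end{equation}
To finish b), take $t=\lambda s$ with $\lambda$ so small that $\phi(\lambda)\leq\frac12\min\{1,\theta'\}$.

For the algebraic and logarithmic rates in c), take $\lambda=1/s$ and $t=1/(2\phi(1/s))\asymp s^\alpha$. In the remaining case, $D(x,t)\leq C'(x)\eup^{-ct^\omega}$ with $\omega:=\delta/(\delta+\alpha(1-\delta))\leq1$. Take $\lambda=bs^{\delta-1}$ and $t=bs^{\delta/\omega}$, where $b\leq1\leq s$. Then
$$
    t\phi(\lambda)\leq Cb^{1+\alpha}s^\delta,\qquad\lambda s=bs^\delta,\qquad t^\omega\geq bs^\delta .
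$$
For small $b$, \eqref{undo} gives $d(x,s)\leq(C'(x)+2)\,\eup^{-\theta s^\delta}$ with some $\theta>0$. \qed

\section{Examples}\label{sec4}

The first examples show that our hypotheses are needed. The other two illustrate how \eqref{ineq} can be used.

\subsection{Rotations}\label{sec41}

Let $p=q=2$ and $\phi(u)=u^\alpha$, $0<\alpha<1$. Consider $L=\frac{\dup}{\dup x}+\epsilon\frac{\dup^2}{\dup x^2}$ on $\R/2\pi\Z$, where $\epsilon\geq0$. The eigenvalues are $\mathrm ik-\epsilon k^2$, $k\in\Z$. Therefore
$$
    r(t)=\eup^{-\epsilon t},\qquad r_\phi(t)\leq\eup^{-t\cos(\pi\alpha/2)},\qquad s_1\leq1 .
$$
The case $\epsilon=0$ shows that strong mixing cannot be dropped from Theorems~\ref{main} and~\ref{crit}. Letting $\epsilon\downarrow0$, we see that $s_0$ cannot be omitted in Theorem~\ref{crit}\,c).

The Markov property is also essential. Let $T^t$ act on the complex space $\ell^2$ by multiplication with $\eup^{t(\mathrm i-1/k)}$, $k\geq1$. On the set $\{g:\sum_kk^{2\beta}|g_k|^2\leq1\}$ this semigroup tends to zero uniformly, at the exact rate $t^{-\beta}$. Nevertheless, its generator has a bounded inverse, and the subordinate semigroup decays exponentially.

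\subsection{Comparison of non-reversible processes}

Theorem~\ref{crit} provides a substitute for the comparison of Dirichlet forms. Let $X'$ be a strongly mixing process with generator $L'$ and invariant probability measure $\pi'$. Assume that $K^{-1}\pi\leq\pi'\leq K\pi$, that $D(L')\subset D(L)$, and that
$$
    \|Lg\|_p\leq K\|L'g\|_p,\quad g\in D(L').
$$
Then every doubling rate for $X$ is a rate for $X'$. Indeed, $\|g-\pi'(g)\|_{L^p(\pi')}\leq2K\|g-\pi(g)\|_p$, so \eqref{ineq} passes from $X$ to $X'$ after a rescaling of $s$. This applies to time changes $L'=wL$, where $w$ and $1/w$ are positive and bounded: if both processes are strongly mixing, they have the same doubling rates.

\subsection{Kinetic Langevin diffusions}

Let $U\in C^\infty(\R^d)$ satisfy $\nabla^2U\geq-K$, $U(x)\to\infty$ as $|x|\to\infty$, and $\int\eup^{-U}\,\dup x<\infty$. Consider
$$
    L=v\cdot\nabla_x-\nabla U\cdot\nabla_v+\Delta_v-v\cdot\nabla_v,
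    \qquad\pi(\dup x,\dup v)\propto\eup^{-U(x)-|v|^2/2}\,\dup x\,\dup v .
$$
This diffusion is hypoelliptic and irreducible, hence strongly mixing, and $C_c^\infty$ is a core for $L$ in $L^2$, see \cite[Chapter~5]{HN05}. Let $(p,q)=(2,\infty)$, and let $r_U$ be the rate of the overdamped semigroup $\eup^{-tA}$, where $A:=-\Delta+\nabla U\cdot\nabla$. We show that \emph{every doubling rate for $\eup^{-tA}$ is a rate for the kinetic diffusion}. Rates for such models were obtained in \cite{GW19,BSWW24} by time-dependent arguments. Here a stationary estimate is enough; the test function is that of \cite{DMS15}.

Write $\|\cdot\|=\|\cdot\|_2$ and $\bar g=g-\pi(g)$, and let $g_0(x)$ be the average of $g\in D(L)$ over $v$. The Gaussian Poincar\'e inequality gives
$$
    \|g-g_0\|^2\leq-\langle Lg,g\rangle\leq\|\bar g\|\,\|Lg\| .
$$
For $u\in C_c^\infty(\R^d)$ we have
$$
    L^*(v\cdot\nabla u)=Au-\big(v\cdot\nabla^2u\,v-\Delta u\big)-v\cdot\nabla u ,
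$$
and the last two terms have velocity average zero. By Bochner's formula, $\|\nabla^2u\|^2\leq\|Au\|^2+K\|\nabla u\|^2$. Hence
$$
    \langle g_0,Au\rangle\leq\|Lg\|\,\|\nabla u\|+C\|g-g_0\|\big(\|Au\|^2+\|\nabla u\|^2\big)^{1/2},
$$
and this extends to $u\in D(A)$. For $u=(1+A)^{-1}g_0$, both $\langle g_0,Au\rangle$ and $\|Au\|^2+\|\nabla u\|^2$ are equal to $N^2:=\langle g_0,A(1+A)^{-1}g_0\rangle$. Thus $N\leq\|Lg\|+C\|g-g_0\|$.

By the spectral theorem, $\|g_0-\eup^{-sA}g_0\|^2\leq(1+s)N^2$. For $s\geq1$ and bounded $g$, we conclude that
$$
    \|\bar g\|\leq\|g-g_0\|+\sqrt{1+s}\,N+r_U(s)\|g\|_\infty
    \leq\tfrac12\|\bar g\|+C's\|Lg\|+r_U(s)\|g\|_\infty .
$$
If $r_U=O(\rho)$ with $\rho$ doubling, this is condition ii) of Theorem~\ref{crit}\,a) up to a rescaling of $s$, and so $r=O(\rho)$.

\appendix
\section{A renewal inequality}

\begin{lem}\label{renewal}
Let $\rho$ be the tail of a subexponential distribution, with $\rho(n):=1$ for $n<0$. Let $\vartheta\in(0,1)$, and let $Z'$ be an $\NN_0$-valued random variable with $\Prob(Z'>n)\leq c_1\rho(n)$. If $h:\Z\to[0,\infty)$ is bounded and
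$$
    h(n)\leq c\rho(n)+\vartheta\,\EE\,h(n-Z'),\quad n\in\Z,
$$
then $h\leq c\,c_2\,\rho$ on $\Z$, where $c_2=c_2(c_1,\vartheta,\rho)$. Moreover, $\EE\,\rho(n-Z')=O(\rho(n))$. If $\rho(n)=\eup^{-\theta n}$ for $n\geq0$, both conclusions hold with a slower exponential on the right-hand side.
\end{lem}

\begin{proof}
We may assume that $c_1\geq1$. Let $Z_0,Z_1,\dots$ be independent $\NN_0$-valued random variables with $\Prob(Z_i>n)=\min\{1,c_1\rho(n)\}$. Iterating the hypothesis, we get
$$
    h(n)\leq c\sum_{j=0}^\infty\vartheta^j\,\Prob(Z_0+\dots+Z_j>n).
$$
The law of $Z_0$ is subexponential, because its tail is asymptotic to $c_1\rho$. By Kesten's bound \cite[Chapter~3]{FKZ13}, for every $\epsilon>0$ there is a $C_\epsilon$ such that
$$
    \Prob(Z_0+\dots+Z_j>n)\leq C_\epsilon(1+\epsilon)^j\rho(n)\quad\text{for all $j,n$}.
$$
Choose $\epsilon$ with $\vartheta(1+\epsilon)<1$. The second assertion is the case $j=1$. If $\rho$ is exponential, choose $\theta'>0$ with $\vartheta\,\EE\,\eup^{\theta'Z_0}<1$ and use Markov's inequality instead. For the second assertion we can then take the exponent $\theta/2$, whatever the value of $c_1$.
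\end{proof}

\end{document}
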